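\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem~\ref{main}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\ph}{\varphi}
\newcommand{\imp}{\operatorname{Imp}}

\begin{document}

\title[Monotone images of Cremer Julia sets: a short proof]
{A short proof that Cremer Julia sets have no locally connected model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh and Oversteegen proved that the Julia set of a quadratic
polynomial with a fixed Cremer point has no non-degenerate locally
connected monotone image. We give a short proof which relies only on
classical facts. Its main step is an application of Montel's theorem
to one inverse branch of the polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $P$ be a complex polynomial with connected Julia set $J$. When $J$
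is locally connected, it is a quotient of the circle, and this quotient
describes both its topology and its dynamics. When it is not, one may
look for a locally connected model of $J$, that is, for its image under
a \emph{monotone} map (a continuous map with connected fibers). Kiwi
\cite{kiw04} constructed such models for all $P$ without irrationally
neutral cycles.

A fixed point with multiplier $e^{2\pi i\rho}$, $\rho$ irrational, is a
\emph{Cremer point} if $P$ is not linearizable near it. As in
\cite{bo10}, a quadratic polynomial with such a fixed point is called a
\emph{basic Cremer polynomial}. Blokh and Oversteegen \cite{bo10} showed
that for these polynomials the only model is the trivial one. Our
purpose is to give a simpler proof of their theorem.

\begin{maintheorem}
Let $J$ be the Julia set of a basic Cremer polynomial. Then every
monotone map of $J$ onto a locally connected continuum is constant.
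\end{maintheorem}

The proof in \cite{bo10} constructs special families of crosscuts,
passes to a quotient plane by Moore's theorem, and follows the orbit of
a fiber which cuts $J$. It ends by appealing to Heath's theorem on
tree-like continua, to rotational Cantor sets of angles, and to a
theorem of Grispolakis, Mayer and Oversteegen \cite[Theorem 4.3]{gmo99}
on the impressions of these angles. That theorem belongs to a theory
which depends on Yoccoz's small cycles (see the discussion in
\cite[Section 1]{bo09}). Two later papers treat more general
polynomials. In \cite[Theorem 5.2]{bo09} the result is extended to
higher degrees in the framework of Thurston laminations and wandering
continua, and in \cite{bco11} Blokh, Curry and Oversteegen use
laminations to characterize the polynomials which have a non-degenerate
model.

None of these tools is needed here. Write $P(z)=z^2+v$ and let $p$ be
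the Cremer point. A monotone map onto a locally connected continuum is
constant on each impression (Lemma~\ref{collapse}). The points $p$ and
$-p$ are joined by two intersecting impressions, since otherwise an
inverse branch of $P$ would map a bounded neighborhood of $p$ into
itself (Lemma~\ref{link}). Pulling back, we join every iterated preimage
of $p$ to $p$ by finitely many impressions, and these preimages are
dense in $J$.

The statements of the two lemmas are known. Lemma~\ref{collapse} is due
to Blokh, Curry and Oversteegen \cite{bco11} (see also \cite{bot16}); we
prove it directly by adapting the standard proof of Carath\'eodory's
continuity theorem \cite[Theorem 2.1]{pom92}. Lemma~\ref{link} is a weak
form of \cite[Theorem 4.3]{gmo99}. Our contribution is an elementary
proof of this weak form, together with the observation that it suffices.
Playing inverse branches against non-linearizability is a classical
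idea: it shows that Cremer points lie in the postcritical closure
\cite{mil06}, and Kiwi \cite[Corollary 3.4]{kiw00} applies it to regions
bounded by periodic rays. The set of angles which we attach to $p$ is
the analogue of the one in the Douady--Sullivan proof that $J$ is not
locally connected (see \cite[\S 18]{mil06}).

\section{Main Theorem}

Let $S^1$ be the unit circle and let $\Delta=\{w\in\C: |w|>1\}$. A
non-degenerate continuum $K\subset\C$ is \emph{unshielded} if it is the
boundary of the unbounded component $\Omega$ of $\C\setminus K$. For
such $K$ let $\Psi:\Delta\to\Omega$ be a conformal isomorphism fixing
$\infty$. The \emph{impression} $\imp(\zeta)$ of $\zeta\in S^1$ is the
set of all limits of sequences $\Psi(w_k)$ with $w_k\in\Delta$ and
$w_k\to\zeta$. It is a subset of $K$.

We use two standard facts from topology. First, the preimage of a
continuum under a monotone map of one continuum onto another is a
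continuum. Second, we use \emph{Janiszewski's theorem}
\cite[Section 1.1]{pom92}: if two compact subsets of the plane have
connected intersection and neither of them separates the points $z_0$
and $z_1$, then their union does not separate $z_0$ and $z_1$.

\begin{lemma}\label{collapse}
A monotone map $\ph$ of an unshielded continuum $K$ onto a locally
connected continuum $A$ is constant on every impression.
\end{lemma}

\begin{proof}
Fix $\zeta\in S^1$. For $0<r<1$ let $\ell(r)$ be the length of the open
arc $C_r=\Psi(\{w\in\Delta:|w-\zeta|=r\})$. By the Cauchy--Schwarz
inequality,
\[
\int_0^1\frac{\ell(r)^2}{r}\,dr\le
2\pi\operatorname{area}\Psi(\{w\in\Delta:|w-\zeta|<1\})<\infty .
\]
Hence there are radii $r_n\to0$ with $\ell(r_n)\to0$. An arc $C_r$ of
finite length converges at each end to a point of $K$. So we may assume
that the arcs $C_{r_n}$ shrink to a point $x\in K$. We claim that
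$\ph(y)=\ph(x)$ for every $y\in\imp(\zeta)$.

Suppose this fails for some $y$. As $A$ is locally connected, $\ph(x)$
has a closed connected neighborhood which misses $\ph(y)$. Its preimage
$M$ is a continuum which is a neighborhood of $x$ in $K$ and misses $y$.
Take an open disk $D$ about $y$ with $\ol D\cap M=\emptyset$, and a
point $z_0=\Psi(w_0)\in D$. Fix $r=r_n$ so small that $r<|w_0-\zeta|$,
the arc $C_r$ misses $D$, and both ends of $C_r$ lie in $M$. Since
$y\in\imp(\zeta)$, there is a point $z_1=\Psi(w_1)\in D$ with
$|w_1-\zeta|<r$.

The compact set $K$ does not separate $z_0$ and $z_1$, because both lie
in $\Omega$. Neither does the compact set $M\cup C_r$, because both lie
in $D$. These two sets meet in the connected set $M$. By Janiszewski's
theorem, some path from $z_0$ to $z_1$ avoids $K\cup C_r$. This path
lies in $\Omega$, and its $\Psi$-preimage joins $w_0$ to $w_1$ without
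meeting the circle $|w-\zeta|=r$, which is impossible.
\end{proof}

From now on $P(z)=z^2+v$ is a basic Cremer polynomial with Julia set
$J$, Cremer fixed point $p\in J$ and multiplier $\lambda=P'(p)$. Thus
$|\lambda|=1$ and $P^{-1}(p)=\{p,-p\}$. Let $\Omega$ be the basin of
infinity. We need the following classical facts, all of which are also
in the background of \cite{bo10}.

\begin{enumerate}
\item[(F1)] The set $J=\partial\Omega$ is connected, and there is a
conformal isomorphism $\Psi:\Delta\to\Omega$ fixing $\infty$ with
$P(\Psi(w))=\Psi(w^2)$ \cite[\S 9]{mil06}. (The critical orbit is
bounded because $p$ lies in its closure \cite[\S 11]{mil06}.)

\item[(F2)] The basin $\Omega$ is dense in $\C$. (A quadratic polynomial
has at most one non-repelling cycle in $\C$ \cite{dou83}. So by
Sullivan's theorem and the classification of periodic Fatou components
\cite[\S 16]{mil06}, $P$ has no bounded Fatou component.)

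\item[(F3)] The set $\bigcup_{n\ge0}P^{-n}(p)$ is dense in $J$
\cite[\S 4]{mil06}.
\end{enumerate}

By (F1) we have $\Psi(-w)^2=\Psi(w)^2$. Since $\Psi$ is injective, it is
odd. Consequently
\begin{equation}\label{inv}
\imp(-\zeta)=-\imp(\zeta),\qquad P(\imp(\zeta))=\imp(\zeta^2).
\end{equation}
For the inclusion $\supset$ in the second formula, given $w_k\to\zeta^2$
with $\Psi(w_k)$ convergent, choose square roots $u_k\to\zeta$ of $w_k$
and pass to a subsequence along which $\Psi(u_k)$ converges. Since the
fibers of $P$ are the sets $\{x,-x\}$, formulas \eqref{inv} give
\begin{equation}\label{lift}
P(x)\in\imp(\zeta)\ \Longrightarrow\
x\in\imp(\eta)\text{ for some $\eta$ with }\eta^2=\zeta .
\end{equation}

\begin{lemma}\label{link}
Some impression containing $p$ meets some impression containing $-p$.
\end{lemma}

\begin{proof}
Let $X=\{\zeta\in S^1: p\in\imp(\zeta)\}$. This set is closed by a
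diagonal argument. By \eqref{lift} with $x=p$, every point of $X$ has a
square root in $X$. For $n\ge1$ put
\[
W_n=\{\zeta e^t:\ \zeta\in X,\ \operatorname{Re}t>0,\ |t|<1/n\},
\qquad E_n=\ol{\Psi(W_n)} .
\]
The sets $E_n$ are compact and nested. They have the following three
properties.

\smallskip
(a) \emph{$E_n$ is a neighborhood of $p$.} Otherwise, since $E_n$ is
closed, (F2) provides points $\Psi(w_k)\notin E_n$ converging to $p$. As
$p\in J$, a subsequence of $w_k$ converges to a point $\zeta\in S^1$.
Then $\zeta\in X$, and so $w_k\in W_n$ for some $k$, a contradiction.

\smallskip
(b) \emph{$E_n\subset P(E_n)$.} Let $w=\zeta e^t\in W_n$ and let
$\eta\in X$ be a square root of $\zeta$. Then $u=\eta e^{t/2}\in W_n$
and $\Psi(w)=P(\Psi(u))$. Now take closures.

\smallskip
(c) \emph{$E_n$ meets $-E_n$.} Suppose not. Then $0\notin E_n$ and $P$
is injective on the compact set $E_n$. By (a) and (b), the inverse of
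$P|_{E_n}$ restricts to a continuous injection $g:E_n\to E_n$ fixing
$p$. On the interior $U$ of $E_n$ it is a continuous non-vanishing
branch of $\sqrt{z-v}$. Hence $g|_U$ is holomorphic and open, and
$g(U)\subset U$. As $U$ is bounded, the usual averaging linearizes $g$.
Namely, the holomorphic functions
\[
h_m=\frac1m\sum_{k=0}^{m-1}\lambda^k\,(g^{\circ k}-p)
\]
are uniformly bounded on $U$, and they satisfy $h_m(p)=0$, $h_m'(p)=1$
and $\lambda\, h_m\circ g-h_m=O(1/m)$. By Montel's theorem a subsequence
converges to a holomorphic function $h$ with $h(p)=0$, $h'(p)=1$ and
$\lambda\, h\circ g=h$. Thus $h\circ P=\lambda h$ near $p$, which is
impossible at a Cremer point.

\smallskip
By (c) and compactness there is a point $z$ such that both $z$ and $-z$
belong to all the sets $E_n$. Any point of $\bigcap E_n$ is a limit of
points $\Psi(\zeta_ne^{t_n})$ with $\zeta_n\in X$ and $t_n\to0$. Since
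$X$ is compact, such a point lies in the impression of a point of $X$.
So $z\in\imp(\alpha)$ and $-z\in\imp(\beta)$ for some
$\alpha,\beta\in X$. Then $\imp(\alpha)$ contains $p$ and $z$, while
$\imp(-\beta)=-\imp(\beta)$ contains $-p$ and $z$.
\end{proof}

\begin{theorem}\label{main}
Let $J$ be the Julia set of a basic Cremer polynomial. Then every
monotone map of $J$ onto a locally connected continuum is constant.
\end{theorem}

\begin{proof}
Call a finite sequence of points of $J$ a \emph{chain} if any two
consecutive points lie in a common impression. Chains can be lifted: if
$y_0,\dots,y_m$ is a chain and $P(x_0)=y_0$, then there is a chain
$x_0,\dots,x_m$ with $P(x_i)=y_i$ for all $i$. Indeed, suppose that
$x_i$ has been found and that $y_i,y_{i+1}\in\imp(\zeta)$. By
\eqref{lift}, $x_i\in\imp(\eta)$ with $\eta^2=\zeta$, and by \eqref{inv}
the set $\imp(\eta)$ contains a preimage $x_{i+1}$ of $y_{i+1}$.

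Suppose that a chain joins $P(x)$ to $p$. Its lift joins $x$ to $p$ or
to $-p$, and by Lemma~\ref{link} a chain joins $-p$ to $p$. So a chain
joins $x$ to $p$. By induction, every point of
$\bigcup_{n\ge0}P^{-n}(p)$ is joined to $p$ by a chain.

Now let $\ph$ be a monotone map of $J$ onto a locally connected
continuum. By Lemma~\ref{collapse} it is constant along every chain.
Hence it is constant on $\bigcup_{n\ge0}P^{-n}(p)$, and by (F3) and
continuity it is constant on $J$.
\end{proof}

\end{document}
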